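\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}.}

\title{Constant-Round MPC Algorithms for Iterated Subunit-Monge Matrix Multiplication and LIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the min-plus product of \emph{any number} of subunit-Monge matrices can be computed in $O(1)$ rounds by a deterministic fully-scalable massively parallel algorithm. The total space is $O(n^{1+\eta})$, where $n$ is the input size and $\eta>0$ is any constant. Constant round complexity was previously known for a constant number of factors. We then give a deterministic fully-scalable algorithm that finds an exact longest increasing subsequence (LIS) in $O(1)$ rounds and $O(n)$ total space. The best previous bound was $O(\log n)$ rounds, and a matching conditional lower bound had been conjectured.
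\end{abstract}

\section{Introduction}
A \emph{longest increasing subsequence} (LIS) of $n$ numbers can be found sequentially in $O(n\log n)$ time \cite{Fre75}. The fastest exact parallel algorithms rest on Tiskin's theory of unit-Monge matrices \cite{Tis}. They summarize each piece of the input by a matrix and combine the summaries by min-plus multiplication.

Koo \cite{Koo24} showed that two such matrices can be multiplied in $O(1)$ rounds of massively parallel computation (MPC). A binary tree of products then solves LIS in $O(\log n)$ rounds. Koo asked whether polynomially many matrices can be multiplied at once, and whether LIS can be solved in $O(1)$ rounds. The expectation stated there is that neither is possible, and that LIS has a conditional $\Omega(\log n)$ lower bound.

We give constant-round algorithms for both problems. The LIS algorithm works in the model of \cite{Koo24} with no extra resources. The multiplication algorithm uses an arbitrarily small polynomial factor of extra total space.

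\subsection{The MPC Model}
In the MPC model \cite{KSV10,GSZ11}, an input of $n$ words is spread over machines with \emph{local space} $s=O(n^{1-\delta})$. In one round, every machine computes on its own data and then sends and receives at most $s$ words. An algorithm is \emph{fully scalable} if it works for every constant $0<\delta<1$. Its \emph{total space} is $s$ times the number of machines. The model of \cite{Koo24} allows total space $\tilde O(n)$. We state the total space in each result.

\subsection{Previous works}
\paragraph{Subunit-Monge Matrix Multiplication}
Tiskin \cite{Tis} proved that these matrices are closed under min-plus multiplication and gave a near-linear sequential algorithm. Parallel algorithms for two factors are due to Krusche and Tiskin \cite{KT10}, Cao, Huang and Su \cite{CHS23}, and Koo \cite{Koo24}. For $m$ factors, the last of these gives $O(\log m)$ rounds. We know of no better fully-scalable bound, even with polynomial total space.

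\paragraph{Longest Increasing Subsequence}
Table~\ref{tab} lists the known results. The only earlier constant-round algorithm, by Im, Moseley and Sun \cite{IMS17}, is approximate and needs large local space.

\paragraph{Planar shortest paths}
Holm and T\v{e}tek \cite{HT23} and Chang and Zheng \cite{CZ24} gave constant-round algorithms for embedded planar graphs. The latter include fully-scalable $(1+\epsilon)$-approximations of shortest paths and edit distance. These algorithms work on an explicit planar graph, and the alignment graph of an LIS instance has $\Theta(n^2)$ vertices.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\bf Reference & Rounds & Scalability & Approximation\\ \hline
\cite{KT10} & $O(\log^2 n)$ & $\delta<1/3$ & Exact\\
\cite{IMS17} & $O(1)$ & $\delta<1/4$ & $1+\epsilon$\\
\cite{IMS17} & $O(\log n)$ & Fully scalable & $1+\epsilon$\\
\cite{CHS23} & $O(\log^4 n)$ & Fully scalable & Exact\\
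\cite{Koo24} & $O(\log n)$ & Fully scalable & Exact\\ \hline
Theorem~\ref{thm:lis} & $O(1)$ & Fully scalable & Exact\\ \hline
\end{tabular}
\caption{MPC algorithms for LIS. The earlier bounds are quoted from \cite{Koo24}.}\label{tab}
\end{table}

\subsection{Our contribution}
All algorithms below are deterministic and fully scalable, and $\eta>0$ is an arbitrary constant. The number of rounds depends only on $\delta$ and $\eta$. The symbol $\boxdot$ denotes implicit (sub)unit-Monge multiplication, defined in Section~\ref{sec:notation}. Matrices are given and returned as lists of their nonzero entries.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $P_1,\dots,P_m$ be $N\times N$ permutation matrices, and let $n=mN$. Then $P_1\boxdot\dots\boxdot P_m$ can be computed in $O(1)$ rounds and $O(n^{1+\eta})$ total space.
\end{theorem}

\begin{theorem}\label{thm:sub}
Theorem~\ref{thm:main} also holds for sub-permutation matrices.
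\end{theorem}

Both follow from a constant-round algorithm for exact distances in layered graphs with arbitrary polynomially bounded integer Monge weights (Theorem~\ref{thm:monge}). For LIS, a further reduction removes the factor $n^\eta$.

\begin{theorem}\label{thm:lis}
Given a sequence of $n$ numbers, a longest increasing subsequence can be computed in $O(1)$ rounds and $O(n)$ total space. So can the length of the longest increasing subsequence ending at each position.
\end{theorem}

The round bound for the longest common subsequence (LCS) and for the semi-local problems also drops from the $O(\log n)$ of \cite{Koo24} to a constant. Semi-local LIS asks for the LIS length of every contiguous segment. Semi-local LCS asks for the LCS length of one string with every segment of the other. As usual, the answers are encoded by a (sub-)permutation matrix.

\begin{corollary}\label{cor}
For sequences of length $n$ and local space $O(n^{1-\delta})$, the following can be computed in $O(1)$ rounds:
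\begin{enumerate}
\item an LCS, in total space $O(n+M)$, where $M\le n^2$ is the number of matching pairs of positions;
\item the semi-local LIS, in total space $O(n^{1+\eta})$;
\item the semi-local LCS, in total space $O(n^{1+\delta+\eta})$.
\end{enumerate}
\end{corollary}

\subsection{Technical Overview}
Let $K$ be a tiny power of $n$. An entry of the product is a distance in a layered graph whose edge weights form Monge matrices.

\paragraph{Exact distances from approximate ones}
Suppose that we know exact distances in a graph whose weights are smaller than the true ones by a relative error of at most $1/K$. Reweighting by these distances divides every remaining distance by $K$, so $O(1)$ repetitions give the exact answer. This is the scaling principle of Gabow \cite{Gab85} and of Klein and Subramanian \cite{KS97}; see also \cite{RHMGZ23}. To apply it, we show that every nonnegative Monge matrix has such an approximation that is itself Monge and needs only $\poly(K)$ numbers per row and column. The approximation can be found by reading the matrix along a few monotone staircases. This lets us replace $K$ consecutive layers by one and recurse.

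\paragraph{The base case}
It remains to handle $K$ layers. After scaling, all distances are at most $\poly(K)$. We then draw the graph as a weighted point set, using two tree orders as coordinates, in the manner of Kameda's labeling of planar acyclic graphs \cite{Kam75}. Paths become increasing chains of small weight. Such chains can be routed across a horizontal line through a few portals, so the computation splits into small blocks. The fact that Monge matrices with small entries have little structure also underlies the core-sparse algorithms of \cite{GGK25}.

\paragraph{Linear space for LIS}
We maintain a partition of the input into ordered antichains and improve it until it is optimal. In each iteration we group the antichains into thick layers. At the boundary between two layers we keep the coordinates of nearby points exactly, and those of distant points coarsely. This resembles the thinning used by Saks and Seshadhri \cite{SS13} to estimate distance to monotonicity in a stream. The resulting layered graph is polynomially smaller than the input, which pays for the space overhead of the general algorithm.

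\section{Preliminaries}
\subsection{Notations}\label{sec:notation}
We write $[i:j]=\{i,\dots,j\}$, $[j]=[1:j]$ and $a^+=\max(a,0)$. A matrix $A$ is \emph{Monge} if
\[
A(x,y)+A(x',y')\le A(x,y')+A(x',y)\qquad\text{for all }x\le x',\ y\le y'.
\]
This property survives sums, transposition, reversal of both index orders, and addition of row or column constants. If $\psi$ is convex and $\alpha,\beta$ are both nondecreasing or both nonincreasing, then $\psi(\alpha(y)-\beta(x))$ is Monge. The min-plus product is denoted by $\otimes$.

A \emph{sub-permutation matrix} is a $0/1$ matrix with at most one $1$ in each row and column. For an $N\times N$ matrix $P$ and $x,y\in[0:N]$, let
\[
P^\Sigma(x,y)=\sum_{i>x,\ j\le y}P(i,j).
\]
If $P$ is a (sub-)permutation matrix, the Monge matrix $P^\Sigma$ is called \emph{(sub)unit-Monge}. For (sub-)permutation matrices $P,Q$, there is a unique (sub-)permutation matrix $P\boxdot Q$ with $(P\boxdot Q)^\Sigma=P^\Sigma\otimes Q^\Sigma$ \cite{Tis}. The operation $\boxdot$ is associative, and the identity matrix is neutral for it.

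A \emph{layered Monge graph} has linearly ordered layers $V_0,\dots,V_m$ and integer Monge matrices $A_1,\dots,A_m$. The edge from $x\in V_{t-1}$ to $y\in V_t$ has length $A_t(x,y)$. We write $d(v)$ for the distance from the set $V_0$ to $v$.

For points of the plane, $z<w$ and $z\le w$ mean that the inequality holds in both coordinates. A \emph{chain} is a set totally ordered by $<$. Given a point set with nonnegative weights, $\Lambda(z,w)$ is the maximum weight of a chain in the rectangle $(z,w]=\{p:z<p\le w\}$. It is $0$ if the rectangle is empty.

\subsection{Basic tools}
Fix $K=\lceil n^\gamma\rceil$ for a small constant $\gamma>0$, and assume that $n$ is large. Constants hidden by $O(\cdot)$ may depend on $\gamma$. In contrast, $\poly(K)$ means $O(K^c)$ for an \emph{absolute} constant $c$. All our subroutines need local space $\poly(K)$. At the end we choose $\gamma$ so that every $\poly(K)$ term is at most $\min(n^{1-\delta},n^\eta)$. All numbers have magnitude $n^{O(1)}$, and ``space'' means total space. A subroutine may be run on many instances at once, in which case the space bounds add.

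Sorting and prefix sums take $O(1)$ deterministic rounds and linear space \cite{Goo99,GSZ11}. Hence so do batched predecessor search, table lookup and copying. In particular, suppose that a \emph{block} of $\sigma\le\poly(K)$ words must answer many small requests. We make one copy of it for every $\sigma$ words of requests and answers, so the space stays linear.

A $K$-ary tree with $n^{O(1)}$ leaves has constant height. This gives three standard tools, each taking $O(1)$ rounds.
\begin{itemize}
\item \emph{$K$-ary search.} The threshold of a monotone predicate on a range of size $n^{O(1)}$ is found digit by digit in base $K$, with $O(1)$ batches of $K$ evaluations.
\item \emph{Range products.} Given $b$ semigroup elements of $u\le\poly(K)$ words each, $q$ interval products can be computed in space $O((b+qK)u)$. Store the product of every tree node, and cover each interval by $O(K)$ nodes.
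\item \emph{Dominance queries.} Given $b$ points with values, the number of points or the minimum value in each of $q$ quadrants can be computed in space $O(b+qK)$. Build the tree on one coordinate and sort every node by the other.
\end{itemize}

We also use the two-factor algorithm.
\begin{theorem}[Koo \cite{Koo24}]\label{thm:koo}
For $N\times N$ permutation matrices $P,Q$, a deterministic fully-scalable algorithm computes $P\boxdot Q$ in $O(1)$ rounds and $\tilde O(N)$ space.
\end{theorem}

Finally, we record the usual path-crossing argument.
\begin{lemma}\label{lem:cross}
\textup{(a)} If $z\le w$ and a horizontal or vertical line meets the closed rectangle $[z,w]$, then $\Lambda(z,w)$ is the maximum of $\Lambda(z,u)+\Lambda(u,w)$ over the points $u$ of the line with $z\le u\le w$.

\textup{(b)} If $z_x\le z'_x\le w_x\le w'_x$ and $z'_y\le z_y\le w'_y\le w_y$, then
\[
\Lambda(z,w')+\Lambda(z',w)\le\Lambda(z,w)+\Lambda(z',w').
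\]
\end{lemma}
\begin{proof}
Concatenating chains gives $\Lambda(z,u)+\Lambda(u,w)\le\Lambda(z,w)$ whenever $z\le u\le w$. Equality holds if $u$ lies on the polygonal curve from $z$ to $w$ through an optimal chain. This proves (a). In (b), the curves from $z$ to $w'$ and from $z'$ to $w$ cross the rectangle $[z'_x,w_x]\times[z_y,w'_y]$ horizontally and vertically, respectively. Split both at a common point and exchange their second halves.
\end{proof}

\section{Proof of the Main Theorem}
\subsection{Point sets with light chains}
In this subsection, $P$ is a point set with nonnegative integer weights. Its points have positive integer coordinates, distinct on each axis, and query corners have nonnegative integer coordinates. We write $0$ for the origin.

\begin{lemma}\label{lem:short}
Suppose that every chain of $P$ has weight at most $W$, where $K\le W\le\poly(K)$. Cut the plane into vertical strips of $\sigma=W^{10}$ points each, except that the last may have fewer.
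\begin{enumerate}
\item[(a)] The values $\Lambda(0,p)$ for all $p\in P$ can be computed in $O(1)$ rounds and $O(|P|)$ space.
\item[(b)] Consider $T$ queries $\Lambda(z,w)$. Suppose that those with $z,w$ in different strips involve only $Q$ distinct pairs $(z,\text{strip of }w)$. Then all queries can be answered in $O(1)$ rounds and $O(|P|+T+QW^8)$ space.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a tree of constant height on the strips, with between $2$ and $K$ children per internal node. A node is a vertical slab. Its \emph{lines} are the boundaries of its children. A \emph{step} of a nondecreasing function $f$ on the integers is an $x$ with $f(x)>f(x-1)$.

We process the tree bottom-up. For each node with left boundary $a$, we compute the \emph{rank} $\Lambda((a,0),p)$ of each of its points $p$. Leaves are handled locally. Cut an internal node by horizontal lines into blocks of $\sigma$ points. At a cut of height $h$, define the \emph{portals} to be
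\begin{itemize}
\item the intersections of the cut with the lines of the node, and
\item for each child $(a,a']$, the points $(x,h)$ such that $x\in(a,a']$ is a step of $f(x)=\Lambda((a,0),(x,h))$.
\end{itemize}
There are $O(W^2)$ portals per cut. The first $x$ with $f(x)\ge v$ is the least abscissa of a point of the child that has height at most $h$ and rank at least $v$ in the child. Prefix minima over the blocks therefore give all portals.

Let $z$ lie on a line of the node, with $z_y\le h$. We claim that every step $x$ of $\Lambda(z,(\cdot,h))$ inside the node is a portal. Let $x$ lie in the child $(a,a']$, so $a\ge z_x$. By Lemma~\ref{lem:cross}(a), we have $\Lambda(z,(x,h))=\Lambda(z,u)+\Lambda(u,(x,h))$ for some $u$ on the line at $a$. Then $x$ is also a step of $\Lambda(u,(\cdot,h))$. Lemma~\ref{lem:cross}(b) gives
\[
f(x)-f(x-1)\ge\Lambda(u,(x,h))-\Lambda(u,(x-1,h))>0,
\]
which proves the claim.

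Now let $w\ge z$ be in the node, with $w_y\ge h$. An optimal splitting point at height $h$ can be moved left until it reaches a step or the line of $z$. Thus
\[
\Lambda(z,w)=\max\{\Lambda(z,u)+\Lambda(u,w):u\text{ is a portal at height }h,\ z\le u\le w\}.
\]
Apply this identity to all cuts between $z$ and $w$, from top to bottom. It expresses $\Lambda(z,w)$ as a max-plus product of a vector, a range of portal-to-portal matrices, and another vector. Each factor is determined by one block, with $-\infty$ for incomparable pairs. Each matrix has $O(W^4)$ entries. So such a \emph{node query} costs $O(W^5)$ space by range products. A node query that crosses no cut is answered by one block.

Query every portal from the bottom-left corner of the node. This costs $O(W^7)\le O(\sigma)$ per block, and each block can then compute its ranks. The ranks at the root prove (a).

For (b), a query within one strip is answered by that strip, and a query with $w$ to the left of $z$ has answer $0$. For the others, define the \emph{profile} of $z$ at abscissa $a$ to be the function $y\mapsto\Lambda(z,(a,y))$. It has at most $W$ steps. Suppose that we know it at a line of a node. By Lemma~\ref{lem:cross}(a), $\Lambda(z,w)$ for any $w$ further right in that node is determined by at most $W+1$ node queries. Using $W$ searches, we obtain the profile at any abscissa further right in the node, in space $O(W\cdot K\cdot W\cdot W^5)=O(W^8)$.

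For each of the $Q$ pairs, compute locally the profile of $z$ at the right boundary of its strip. Advance it to the right boundaries of successive ancestors, until the next ancestor contains the target strip. Inside that ancestor, advance it to the left boundary of the target strip. This strip can now answer all queries of the pair.
\end{proof}

\subsection{Approximating a Monge matrix}
A \emph{hinge matrix of order $D$} is a matrix $H(x,y)=a(x)+b(y)+F(x,y)+G(x,y)$, where
\[
F(x,y)=\sum_{\ell=1}^D\bigl(\alpha_\ell(y)-\beta_\ell(x)\bigr)^+,\qquad
G(x,y)=\sum_{\ell=1}^D\bigl(\alpha'_\ell(x)-\beta'_\ell(y)\bigr)^+ .
\]
We require that all these functions are integer-valued, that $a,b\ge0$, that $\alpha_\ell,\beta_\ell,\alpha'_\ell,\beta'_\ell$ are nondecreasing, and that $F+G$ has a zero in every row and column. The matrices $F,G,H$ are Monge. The matrix $F$ is nondecreasing in $y$ and nonincreasing in $x$, and the opposite holds for $G$. We store $H$ with $O(D)$ numbers per row and column.

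A \emph{staircase query} reads a matrix at distinct positions $(x_1,y_1),(x_2,y_2),\dots$, where both sequences are nondecreasing.

\begin{lemma}\label{lem:hinge}
Let $A$ be a nonnegative integer Monge matrix with $N$ rows and columns in total. We can compute a hinge matrix $H$ of order $O(K^2)$ such that
\[
(1-1/K)A\le H\le A.
\]
This takes $O(1)$ rounds, $N\poly(K)$ space, and $O(1)$ batches of $O(K^3)$ staircase queries to $A$.
\end{lemma}
\begin{proof}
Index rows and columns from $0$.

\paragraph{Normalization}
The positions of the leftmost row minima are nondecreasing. Suppose that they are known for the rows divisible by $K^j$. For each $r<K$, consider the rows congruent to $rK^{j-1}$ modulo $K^j$, and scan each between the minima of its two known neighbors. For fixed $r$ this is one staircase query. So $O(1)$ batches give the row minima $a$ of $A$. In the same way we find the column minima $b$ of $A-a$. The Monge matrix $A'=A-a-b$ is nonnegative and has a zero in every row and column.

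Let $\partial(x,j)=A'(x,j)-A'(x,j-1)$, which is nonincreasing in $x$. Suppose that $A'(x,y)=0$ and $j>y$. Column $j-1$ has a zero in some row $x'\ge x$, because a zero in an earlier row forces $A'(x,j-1)=0$ by the Monge inequality. Hence $\partial(x,j)\ge\partial(x',j)\ge0$. So each row is nondecreasing to the right of a zero. By symmetry, it is nonincreasing to the left of a zero. Thus $A'=F_0+G_0$, where
\[
F_0(x,y)=\sum_{j\le y}\partial(x,j)^+,\qquad G_0(x,y)=\sum_{j>y}(-\partial(x,j))^+ .
\]
Here $F_0$ equals $A'$ to the right of a row minimum and is $0$ elsewhere, so we can query it. We approximate $F_0$. Reversing both index orders handles $G_0$.

The Monge inequality forces a zero at the last entry of the last row of $A'$. Hence $F_0$ vanishes on the last row, and
\[
F_0(x,y)=\sum_{i>x,\ j\le y}\mu(i,j),\qquad\text{where }\mu(i,j)=\partial(i-1,j)^+-\partial(i,j)^+\ge0 .
\]
We call $\mu(i,j)$ the \emph{mass} of the cell $(i,j)$.

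\paragraph{Rings}
Let $\lambda(0)=0$, and let $\lambda(v)=1+\lfloor\log_{1+1/K}v\rfloor$ for $v\ge1$. Put the cell $(i,j)$ in the \emph{ring} numbered
\[
\lambda(F_0(i,j-1))+\lambda(F_0(i-1,j)).
\]
There are $O(K\log n)\le O(K^2)$ rings. Let $\alpha_\ell(y)$ be the mass of ring $\ell$ in columns $j\le y$, and let $\beta_\ell(x)$ be its mass in rows $i\le x$. These functions define $F$.

Fix $(x,y)$, and let $v=F_0(x,y)$ and $e=\lambda(v)$. Call a cell \emph{inner} if $i>x$ and $j\le y$, and \emph{outer} if $i\le x$ and $j>y$. The inner mass is $v$ in total. The difference $\alpha_\ell(y)-\beta_\ell(x)$ is the inner mass of ring $\ell$ minus its outer mass. By monotonicity of $F_0$, inner cells lie in rings $\ell\le2e$ and outer cells lie in rings $\ell\ge2e$. So the $\ell$-th term of $F(x,y)$ equals the inner mass of ring $\ell$ whenever $\ell\ne2e$. For $\ell=2e$, it lies between $0$ and that mass.

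If ring $2e$ has an inner cell, choose one, $(i,j)$, with $j$ smallest. Then $v'=F_0(i,j-1)$ satisfies $\lambda(v')=e$. All cells counted by $v'$ are inner, and none lies in ring $2e$. So ring $2e$ has inner mass at most $v-v'\le v/K$. This proves $(1-1/K)F_0\le F\le F_0$. With the same bound for $G$, we obtain the claimed approximation, and the zeros of $A'$ remain zeros of $F+G$.

\paragraph{Computation}
The ring number is nondecreasing in $j$ and nonincreasing in $i$. Hence, for each $\ell$, the first column of row $i$ with ring number at least $\ell$ is nondecreasing in $i$. Find these columns by $K$-ary search in all rows at once. The digits found so far are also nondecreasing in $i$, so testing one candidate for the next digit takes $O(1)$ staircase queries. The mass of a ring in a row is then given by four entries of $F_0$, which again lie on $O(1)$ staircases. Prefix sums give $\beta_\ell$. Treating the columns in the same way gives $\alpha_\ell$.
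\end{proof}

\subsection{Few layers and small distances}
We first construct the orders that will serve as coordinates.

\begin{lemma}\label{lem:order}
Let $V_0,\dots,V_k$ be ordered layers with $N$ vertices in total and $k\le K$. Let $f$ map each $V_{t-1}$ nondecreasingly into $V_t$. In $O(1)$ rounds and $N\poly(K)$ space, we can compute a total order that extends the order of every layer and in which $x\in V_{t-1}$ precedes $y\in V_t$ if and only if $f(x)\le y$.
\end{lemma}
\begin{proof}
The postorder of the forest with parent map $f$ has these properties. It can be found by sorting once each vertex $v$ knows its \emph{trajectory} $v,f(v),f(f(v)),\dots$. If all layers have at most $K$ vertices, one machine suffices.

Otherwise, split each layer into groups of $K$ consecutive vertices. Let $\bar f(I)$ be the group containing the image of the first vertex of group $I$. Recursively order the groups for $\bar f$. This recursion has constant depth.

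Consider a prefix of that order, containing the first $i$ groups of $V_{t-1}$ and the first $j$ groups of $V_t$. Then $\bar f(I)>j$ for $I>i$, and $\bar f(I)\le j+1$ for $I\le i$. The vertices of group $I$ map into the groups from $\bar f(I)$ to $\bar f(I+1)$, with no upper limit if $I$ is last. So no edge of $f$ enters the prefix. An edge leaving it either starts in group $i$ or ends in group $j+1$. Over all layers, the edges leaving a prefix therefore have at most $2K^2$ distinct heads.

Build a $K$-ary tree on the ordered groups. Going bottom-up, each vertex learns its trajectory up to the first vertex outside the current node. In one node, at most $2K^3$ vertices are entered from a different child. Send their partial trajectories to all vertices of the node. Each vertex can then extend its own.
\end{proof}

\begin{lemma}\label{lem:bounded}
Consider a layered graph with $N$ vertices and $k\le K$ hinge matrices of order $\poly(K)$. Suppose that $d(v)\le R$ for all $v$, where $R\le\poly(K)$ is given. Then all $d(v)$ can be computed in $O(1)$ rounds and $N\poly(K)$ space.
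\end{lemma}
\begin{proof}
We omit the layer subscripts of $a,b,F,G$. Call an edge $(x,y)$ \emph{short} if $F(x,y)\le R$ and $G(x,y)\le R$. Delete all other edges, and cap $a$ and $b$ at $R+1$. No distance changes. Since $F+G$ has a zero in every row and column, every vertex has a short edge to each adjacent layer.

\paragraph{Coordinates}
Let $L(x)$ be the first $y$ with $G(x,y)\le R$. Let $U(x)$ be the last $y$ with $F(x,y)\le R$, and let $L'(y)$ be the first $x$ with $F(x,y)\le R$. These maps are nondecreasing and are found by $K$-ary search. Apply Lemma~\ref{lem:order} to $L$, and to $U$ with the order of every layer reversed. We get numberings $Y,X$ of the vertices by $[N]$. Along a layer, $Y$ increases and $X$ decreases. For $x\in V_{t-1}$ and $y\in V_t$,
\[
X(x)<X(y)\iff F(x,y)\le R,\qquad Y(x)<Y(y)\iff G(x,y)\le R.
\]
Place each vertex $v$ at the point $p_v=(X(v),Y(v))$. Every layer is an antichain, and $p_x<p_y$ exactly when $(x,y)$ is short. Moreover, $p_u<p_v$ implies that $u$ lies in an earlier layer than $v$. Otherwise, following short edges from $v$ to the layer of $u$ would give two comparable points in that layer.

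\paragraph{Helper points}
Let $\theta=1/(3N)$ and $\bar X=N+1-X$. For each short edge $(i,j)$ we add up to two points, omitting those of weight zero.
\begin{itemize}
\item If $(i,j-1)$ is short, add a \emph{$g$-point} of weight $g(i,j)=G(i,j-1)-G(i,j)$ at
\[
\bigl(X(i)+\theta Y(j),\ Y(j-1)+\theta\bar X(i)\bigr).
\]
\item If $(i-1,j)$ is short, add an \emph{$f$-point} of weight $f(i,j)=F(i-1,j)-F(i,j)$ at
\[
\bigl(X(i-1)-\theta Y(j),\ Y(j)-\theta\bar X(i)\bigr).
\]
\end{itemize}
A row has at most $R$ $g$-points and a column has at most $R$ $f$-points, so $K$-ary searches find them all. Both points lie strictly between $p_i$ and $p_j$. It follows that a helper point between consecutive layers $V_{t-1}$ and $V_t$ belongs to the $t$-th matrix.

The $g$-points of one column form an antichain, as do the $f$-points of one row. By the Monge inequality, the difference defining $g(i,j)$ is nondecreasing in $i$, and the difference defining $f(i,j)$ is nondecreasing in $j$.

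Let $(x,y)$ be short. A $g$-point between $p_x$ and $p_y$ has $i\le x$ and $L(x)<j\le y$, so it weighs at most $g(x,j)$. An $f$-point between them has $j\le y$ and $L'(y)<i\le x$, so it weighs at most $f(i,y)$. Conversely, the $g$-points $(x,j)$ for $j=L(x)+1,\dots,y$, followed by the $f$-points $(i,y)$ for $i=x,\dots,L'(y)+1$, form a chain between $p_x$ and $p_y$. The heaviest chain strictly between $p_x$ and $p_y$ therefore weighs
\begin{equation}\label{eq:helper}
G(x,L(x))-G(x,y)+F(L'(y),y)-F(x,y).
\end{equation}

In an arbitrary chain, the helper points of one matrix weigh at most $2R$. Indeed, if $(i,j)$ is its first $g$-point, the same comparison bounds all its $g$-points by $G(i,j-1)\le R$. If $(i,j)$ is its last $f$-point, all its $f$-points are bounded by $F(i-1,j)\le R$.

\paragraph{Vertex weights}
Put $\mathrm{out}(x)=a(x)+G(x,L(x))$ and $\mathrm{in}(y)=b(y)+F(L'(y),y)$, with value $0$ where there is no such matrix. Give $p_v$ the weight $\Omega-\mathrm{in}(v)-\mathrm{out}(v)$, where $\Omega=10k(R+1)$. Let $v\in V_t$. By \eqref{eq:helper}, the heaviest chain that ends at $p_v$ and visits all of $V_0,\dots,V_t$ weighs
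\[
(t+1)\Omega-\mathrm{out}(v)-d(v)\ \ge\ (t+1)\Omega-(3R+1).
\]
A chain ending at $p_v$ that misses one of these layers weighs at most $t\Omega+2Rk$, which is less. All chains weigh $\poly(K)$. After replacing coordinates by their ranks, Lemma~\ref{lem:short}(a) gives every $d(v)$.
\end{proof}

\subsection{Distances in layered Monge graphs}
We now allow arbitrary matrices, accessed through queries to their entries. Adding a constant to all entries, we may assume that they are nonnegative.

A \emph{potential} is an integer function $\pi$ that vanishes on $V_0$ and satisfies $A_t^\pi(x,y):=A_t(x,y)+\pi(x)-\pi(y)\ge0$ for all edges. The distances for $A^\pi$ are $d-\pi$. We call $\max_v(d(v)-\pi(v))$ the \emph{gap} of $\pi$. If $B_t\le A_t^\pi$ are integer matrices with distances $d_B$, then $\pi+d_B$ is again a potential, because $d_B(y)\le d_B(x)+A^\pi_t(x,y)$. The zero potential has gap $n^{O(1)}$, and a potential with gap below $1$ equals $d$.

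\begin{lemma}\label{lem:few}
Consider a layered Monge graph with $N$ vertices and $k\le K$ matrices. Each of the following takes $O(1)$ rounds, $N\poly(K)$ space and $O(1)$ batches of $N\poly(K)$ entry queries:
\begin{enumerate}
\item[(a)] computing all distances $d(v)$;
\item[(b)] answering a staircase query to $C=A_1\otimes\dots\otimes A_k$. This matrix is Monge.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\pi$ have gap at most $\Delta\ge1$. Approximate each $A_t^\pi$ by a hinge matrix $H_t$ of order $D=O(K^2)$, using Lemma~\ref{lem:hinge}. Let $u=\lceil\Delta/K^5\rceil$. Divide all functions defining $H_t$ by $u$. Round $a,b,\alpha_\ell,\alpha'_\ell$ down, and round $\beta_\ell,\beta'_\ell$ up. The result is a hinge matrix $\hat H_t$ with
\[
u\hat H_t\le H_t\le u\hat H_t+(4D+2)(u-1).
\]
The distances $\hat d$ for $\hat H$ are at most $\Delta/u\le K^5$, so Lemma~\ref{lem:bounded} computes them. The potential $\pi+u\hat d$ has gap at most
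\[
\Delta/K+k(4D+2)(u-1)\le2\Delta/K.
\]
After $O(1)$ repetitions the gap is below $1$.

(b) Given two paths from $V_0$ to $V_k$, take the smaller vertex in every layer, and also the larger. By the Monge inequality, the two resulting paths have no greater total length. This has three consequences. First, $C$ is Monge. Second, there is a layerwise smallest shortest path $\Gamma(x,y)$ from $x$ to $y$. Third, $\Gamma(x,y)\le\Gamma(x',y')$ layerwise whenever $x\le x'$ and $y\le y'$.

In each layer, $\Gamma(x,y)$ uses the first vertex that lies on a shortest $x$--$y$ path. We can thus compute it by running (a) forward from $x$ and backward from $y$, in any subgraph that contains it.

Number the positions of the staircase from $0$, and compute the paths of the first and last. Suppose that the paths are known for all numbers divisible by $K^j$. Compute the path of each multiple of $K^{j-1}$ in the subgraph between the paths of its two known neighbors. These subgraphs overlap only along known paths, and each is used at most $K$ times. There are at most $N$ positions, so a phase handles instances of total size $O(NK^2)$. There are $O(1)$ phases.
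\end{proof}

\begin{theorem}\label{thm:monge}
Consider a layered Monge graph with $N\le n^{O(1)}$ vertices, any number of layers, and entries of magnitude $n^{O(1)}$. All distances $d(v)$ can be computed in $O(1)$ rounds and $N\poly(K)$ space, with $O(1)$ batches of $N\poly(K)$ entry queries.
\end{theorem}
\begin{proof}
Let there be $m$ matrices. If $m\le K$, use Lemma~\ref{lem:few}(a). Otherwise, split them into consecutive groups of at most $K$, with products $C_1,\dots,C_{\lceil m/K\rceil}$. We first compute distances in the layered graph of these products.

Let $\pi$ be a potential for that graph. Lemma~\ref{lem:few}(b) answers staircase queries to $C_i^\pi$. So Lemma~\ref{lem:hinge} gives hinge matrices $H_i$ with $(1-1/K)C^\pi_i\le H_i\le C_i^\pi$. Recursively compute the exact distances $d_H$ for these matrices, whose entries are available by table lookup. Since $d_H\ge(1-1/K)(d-\pi)$, replacing $\pi$ by $\pi+d_H$ divides the gap by at least $K$. After $O(1)$ repetitions we know $d$ on all group boundaries. In each group, add these values to the rows of the first matrix and apply Lemma~\ref{lem:few}(a) to get the remaining distances.

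The recursion has constant depth, and each call makes $O(1)$ recursive calls, one after another. Each call has at most $N$ vertices, and each recursive call has an explicitly stored input of size $O(NK^2)$. Hence the space bounds of the levels add rather than multiply, and the exponent of $K$ is absolute.
\end{proof}

\subsection{From distances to the product}
Divide the rows of an $N\times N$ permutation matrix $U$ into intervals. For an interval $I$, let $\mathrm{col}_I(U)$ be the set of columns holding the nonzeros of the rows in $I$. Let $U[I]$ be the permutation matrix formed by these rows and columns.

\begin{lemma}\label{lem:block}
If a permutation matrix $E$ is block diagonal with respect to the intervals, then $\mathrm{col}_I(E\boxdot U)=\mathrm{col}_I(U)$ and $(E\boxdot U)[I]=E[I]\boxdot U[I]$.
\end{lemma}
\begin{proof}
Let $I=[i+1:i']$ and $x\in[i:i']$. Consider $E^\Sigma(x,j)+U^\Sigma(j,y)$ as a function of $j$. The second term drops by $0$ or $1$ at each step. The first term is $0$ for $j\le i$ and grows by $1$ at each step beyond $i'$. So the minimum is attained in $[i:i']$. Writing $c(y)=|\mathrm{col}_I(U)\cap[y]|$, we get
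\[
(E\boxdot U)^\Sigma(x,y)=(E[I]\boxdot U[I])^\Sigma(x-i,c(y))+U^\Sigma(i',y).
\]
Taking differences in $x$ and in $y$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the space bound $mN\poly(K)$. Let $Q_t=P_1\boxdot\dots\boxdot P_t$, with $Q_0$ the identity. Divide the rows into at most $K$ intervals of size at most $\lceil N/K\rceil$.

Consider the layered graph with matrices $P_1^\Sigma,\dots,P_m^\Sigma$. Its entries are dominance counts. For each interval boundary $i$, restrict the first layer to $\{i\}$ and apply Theorem~\ref{thm:monge}. This gives $Q_t^\Sigma(i,y)$ for all $t$ and $y$. Differences of these values give every set $\mathrm{col}_I(Q_t)$.

Let $U_t$ be the permutation matrix that has the same column sets as $Q_t$ and for which every $U_t[I]$ is the identity. Compute $U_{t-1}\boxdot P_t$ for all $t$ in parallel, by Theorem~\ref{thm:koo}, or locally if $N\le K$.

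For the analysis, let $E_t$ be block diagonal with blocks $Q_t[I]$. Lemma~\ref{lem:block} gives $Q_t=E_t\boxdot U_t$. Hence $Q_t=E_{t-1}\boxdot(U_{t-1}\boxdot P_t)$, and a second application gives $Q_t[I]=Q_{t-1}[I]\boxdot(U_{t-1}\boxdot P_t)[I]$. Therefore
\[
Q_m[I]=(U_0\boxdot P_1)[I]\boxdot\dots\boxdot(U_{m-1}\boxdot P_m)[I].
\]
Compute these products recursively, for all $I$ in parallel. Together with the column sets, they determine $Q_m$. The subproblems have total size $mN$, and the matrix size reaches $1$ after $O(1)$ levels.
\end{proof}

\section{Applications}
\subsection{Extension to the sub-permutation case}
\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Using a $K$-ary tree of products, it suffices to treat $m\le K$ in space $N\poly(K)$. We pad the matrices, as is done for two factors in \cite{Tis,Koo24}.

Let $P_t$ have $z_t$ zero rows, and thus $z_t$ zero columns. Put $o_t=z_{t+1}+\dots+z_m$. We build a permutation matrix $\tilde P_t$ of size $N+o_0\le(K+1)N$. Place $P_t$ after the first $o_{t-1}$ rows and the first $o_t$ columns. Match the first $o_{t-1}=o_t+z_t$ rows with the first $o_t$ columns and the zero columns of $P_t$. Match all remaining empty rows with the columns to the right of $P_t$. Then
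\[
\tilde P_t^\Sigma(o_{t-1}+x,\,o_t+y)=P_t^\Sigma(x,y)\qquad(x,y\in[0:N]).
\]
Let $Q_t$ and $\tilde Q_t$ be the prefix products. We claim that $\tilde Q_t^\Sigma(o_0+x,o_t+y)=Q_t^\Sigma(x,y)$. Consider $\tilde Q_{t-1}^\Sigma(o_0+x,j)+\tilde P_t^\Sigma(j,o_t+y)$. The first term is nondecreasing in $j$ and, by induction, vanishes for $j\le o_{t-1}$. The second is nonincreasing and vanishes for $j\ge o_{t-1}+N$. So the minimum is attained in $[o_{t-1}:o_{t-1}+N]$, and the claim follows. Thus $Q_m$ is a submatrix of $\tilde Q_m$, which Theorem~\ref{thm:main} computes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lis}}
Sort the input, breaking ties by decreasing position. This turns it into a set $P\subseteq[n]^2$ of $n$ unit-weight points with distinct coordinates, whose chains are the strictly increasing subsequences. Let $\rho(p)=\Lambda(0,p)$ be the length of the longest chain ending at $p$.

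A \emph{labeling} is a map $\phi:P\to[n]$ such that $p<q$ implies $\phi(p)<\phi(q)$. Every labeling satisfies $\phi\ge\rho$, and $\phi(p)=p_x$ is a labeling.

\begin{lemma}\label{lem:step}
Given a labeling $\phi$, we can compute a labeling $\phi'$ with $\phi'-\rho\le\frac8K(\phi-\rho)$ in $O(1)$ rounds and $O(n)$ space.
\end{lemma}

Applying the lemma $O(1)$ times gives $\rho$. To find an LIS, run the algorithm on the reflected set as well, and keep the points that lie on some longest chain. For each value of $\rho$, select the leftmost kept point, which is also the highest. Let $p,q$ be selected for consecutive values. A longest chain through $p$ continues with a kept point $q'$, so $p_y<q'_y\le q_y$. A longest chain through $q$ arrives from a kept point $p'$, so $p_x\le p'_x<q_x$. Hence the selected points form a longest chain. It remains to prove Lemma~\ref{lem:step}.

\paragraph{Cuts and walls}
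Fix an absolute constant $c\ge3$ such that, on $N$ vertices, Lemma~\ref{lem:hinge} and then Theorem~\ref{thm:monge} on its output use $O(NK^c)$ space. Let $W=K^{c+2}$. For an offset $o\in[W]$, set $\tau_0=0$ and $\tau_t=o+(t-1)W$ for $t\ge1$. Let $\tau_m$ be the last of these \emph{cuts} below $\max\phi$. For $t\in[m+1]$, let
\[
S_t=\{p:\tau_{t-1}<\phi(p)\le\tau_t\},
\]
and let $\Lambda_t$ be the function $\Lambda$ for $S_t$. Every chain in $S_t$ has at most $W$ points.

For each \emph{scale} $j=0,1,\dots$, up to the first with $K^{j+2}\ge n$, divide the labels into \emph{bands} of $K^{j+2}$ consecutive values. Sort the points of each band by abscissa, and mark the abscissas whose ranks are multiples of $K^j$. Do the same for the ordinates. The \emph{walls} of cut $t\in[m]$, on either axis, are $0$, $n$, and all marks of the scale-$j$ bands that contain a label within $K^{j+2}$ of $\tau_t$, for every $j$. Cut $0$ has only the walls $0$ and $n$.

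Scale $j$ has at most $2n/K^j$ marks. Averaged over $o$, each of its bands is used by $O(K^{j+2}/W)$ cuts. There are $O(1)$ scales, so some offset gives $O(nK^2/W)=O(n/K^c)$ walls in total, counted with multiplicity. To find it, compute the count for every possible cut value in $[n]$, which involves $O(1)$ bands, and sum by residue modulo $W$.

\paragraph{Boxes}
Extend $\phi$ to the plane by $\phi(z)=\max\{\phi(p):p\le z\}$, with value $0$ if there is no such $p$. The walls of cut $t$ divide $(0,n]^2$ into a grid of boxes $I=(I^-,I^+]$. Let $V_t$ consist of the boxes with
\[
\phi(I^-)\le\tau_t<\phi(I^+).
\]
No two boxes $I,J\in V_t$ satisfy $I^+\le J^-$. So $V_t$ can be ordered in such a way that both corners move weakly right and weakly down. In particular, $|V_t|$ is at most the number of walls, and $N:=\sum_t|V_t|=O(n/K^c)$.

For each vertical wall $a$, one dominance query gives $h(a)=\min\{p_y:p_x\le a,\ \phi(p)>\tau_t\}$. The boxes of $V_t$ between consecutive walls $a<a'$ are those with $I^-_y<h(a)$ and $I^+_y\ge h(a')$. This computes all $V_t$ in linear space.

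Call an edge from $I\in V_{t-1}$ to $J\in V_t$ \emph{valid} if $I^-<J^+$. We will use the following fact.
\begin{quote}
$(*)$ Let $z<w$ be in $[0,n]^2$, with $\phi(z)\le\tau_t\le\tau_{t'}<\phi(w)$. Then there is a path $I_t,\dots,I_{t'}$ of valid edges with $z<I_t^+$ and $I_{t'}^-<w$.
\end{quote}
To see this, let $u_i$ be the first point of the segment from $z$ to $w$ with $\phi(u_i)>\tau_i$. Let $I_i$ be the box of cut $i$ containing it. Points of the segment just before $u_i$ still dominate $I_i^-$, so $I_i\in V_i$. Also $z<u_t$, $u_{t'}\le w$, and $I_i^-<u_i\le u_{i+1}\le I_{i+1}^+$.

\paragraph{The layered graph}
Let $\psi(r)=((r+1)^+)^2$. For $I\in V_{t-1}$ and $J\in V_t$, put
\[
A_t(I,J)=\tau_t-\tau_{t-1}-\Lambda_t(I^-,J^+)+n\,\psi(I^-_x-J^+_x)+n\,\psi(I^-_y-J^+_y).
\]
These entries are nonnegative. The two penalty terms vanish on valid edges, and an invalid edge has length at least $n$. By $(*)$ with $z=0$, every $J\in V_t$ is reached by a valid path, which has length at most $\tau_t<n$. So all shortest paths are valid.

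\begin{lemma}
The matrix $A_t$ is Monge.
\end{lemma}
\begin{proof}
Let $z,z'$ be the lower corners of two rows, and let $w,w'$ be the upper corners of two columns, each pair in order. Both penalty terms are Monge. If $z'_x\le w_x$ and $z_y\le w'_y$, Lemma~\ref{lem:cross}(b) finishes the proof. By symmetry, assume instead that $z'_x>w_x$. Then $\Lambda_t(z',w)=0$.

If $z_x=z'_x$, then $z'\le z$, so $\Lambda_t(z,w')\le\Lambda_t(z',w')$. If $w_x=w'_x$, then $w'\le w$, so $\Lambda_t(z,w')\le\Lambda_t(z,w)$. Either inequality suffices. In the remaining case, the slack in the Monge inequality for the first penalty is $n$ times a sum of second differences of $\psi$. This sum includes the positive second difference at $z'_x-w_x-1\ge0$. So the slack is at least $n\ge\Lambda_t(z,w')$.
\end{proof}

\paragraph{The new labeling}
Approximate the matrices $A_t$ by Lemma~\ref{lem:hinge}, and apply Theorem~\ref{thm:monge} to the approximations. This gives distances $d_H$ with $(1-1/K)d\le d_H\le d$. For $I\in V_t$, put $e(I)=\tau_t-d_H(I)\ge0$. Since $d_H(J)\le d_H(I)+A_t(I,J)$, every valid edge satisfies
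\begin{equation}\label{eq:valid}
e(J)\ge e(I)+\Lambda_t(I^-,J^+).
\end{equation}
For $p\in S_t$, define
\begin{equation}\label{eq:new}
\phi'(p)=\max\{e(I)+\Lambda_t(I^-,p):I\in V_{t-1},\ I^-<p\}.
\end{equation}
The set is nonempty by $(*)$. Also $1\le\phi'(p)\le\phi(p)$, because $1\le\Lambda_t(I^-,p)\le\phi(p)-\tau_{t-1}$.

\begin{lemma}
The map $\phi'$ is a labeling, and $\phi'-\rho\le\frac8K(\phi-\rho)$.
\end{lemma}
\begin{proof}
Let $p<q$, with $p\in S_t$ and $q\in S_{t'}$. If $t=t'$, appending $q$ to a chain gives $\phi'(q)>\phi'(p)$. Otherwise, take the path $I_t,\dots,I_{t'-1}$ given by $(*)$ for $p$ and $q$. The box attaining \eqref{eq:new} for $p$ has a valid edge to $I_t$. So \eqref{eq:valid} gives $\phi'(p)\le e(I_t)\le e(I_{t'-1})<\phi'(q)$.

For the error bound, fix $p\in S_t$ and a box $I$ attaining \eqref{eq:new}. Take a shortest path to $I$ for the matrices $A$. Concatenate optimal chains for its edges, followed by an optimal chain for $\Lambda_t(I^-,p)$. We obtain a sequence $Z$ that ends at $p$, has strictly increasing labels, and has length
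\[
|Z|=\tau_{t-1}-d(I)+\Lambda_t(I^-,p).
\]
Let $g=\phi(p)-|Z|$ be the number of labels up to $\phi(p)$ that $Z$ does not use. Then $g\ge d(I)$, so
\begin{equation}\label{eq:up}
\phi'(p)\le|Z|+g/K.
\end{equation}

The sequence $Z$ need not be a chain, but it never crosses a wall backward. More precisely, let $q$ precede $q'$ in $Z$, and let $a$ be a vertical wall of every cut in $[\phi(q),\phi(q'))$. Then $q_x>a$ implies $q'_x>a$. Indeed, a box $J$ at such a cut with $J^+_x>a$ has $J^-_x\ge a$. Validity carries this condition to the next box, and finally to $q'$. Horizontal walls behave in the same way.

Call $q\in Z$ \emph{bad} if some later $q'\in Z$ fails to satisfy $q<q'$. Say that $q_x>q'_x$. Let $j$ be the smallest scale with $\phi(q')-\phi(q)\le K^{j+2}$. The interval $[\phi(q):\phi(q')]$ meets at most two bands of scale $j$. Their marks are walls of every cut in between. If $j=0$, then $q'_x$ is such a wall, which is impossible. So $j\ge1$, and the interval has more than $K^{j+1}$ labels.

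The marked abscissas of these bands divide the axis into intervals $(a,a']$. From $q$ to $q'$, the sequence $Z$ never moves to an earlier one, and yet $q'_x<q_x$. So it stays in one of them. Each band has at most $K^j$ points there. Hence $Z$ uses at most a $2/K$ fraction of the labels in $[\phi(q):\phi(q')]$.

Choose this label interval for the first bad point, then for the first bad point beyond it, and so on. The chosen intervals are disjoint and cover the labels of all bad points. So there are at most $\frac{2}{K-2}g\le3g/K$ bad points. The other points form a chain ending at $p$, which gives $\rho(p)\ge|Z|-3g/K$. With \eqref{eq:up}, we get $\phi'(p)-\rho(p)\le4g/K$. Finally, $\rho(p)\le\phi'(p)\le\phi(p)-(1-1/K)g$ shows that $g\le2(\phi(p)-\rho(p))$.
\end{proof}

By the choice of $c$, the work on the layered graph takes $O(NK^c)=O(n)$ space. Two steps remain to be implemented in linear space.

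\paragraph{Answering the staircase queries}
A batch has $O(K^3)$ staircases per matrix. In total it asks for $O(NK^3)=O(n)$ values $\Lambda_t(z,w)$. Cut $S_t$ into vertical strips of $\sigma=W^{10}$ points, and also into horizontal strips of $\sigma$ points. A query within one strip, of either kind, is answered by that strip. This covers all sets with $|S_t|\le\sigma$.

Along a staircase, $z$ and $w$ move weakly right and down. So for $|S_t|>\sigma$, the staircase splits into $O(|S_t|/\sigma)$ \emph{runs}, in each of which the strips of $z$ and of $w$ are fixed. Consider a run whose queries are not within one strip. Either all its rectangles are empty, or every $z$ of the run is less than every $w$ of the run.

In the latter case, let $z_1$ and $z_2$ be the first and last $z$ of the run. Classify the corners $w$ by the integer $\Lambda_t(z_1,w)-\Lambda_t(z_2,w)\in[-W:W]$. Choose a representative $w^*$ in each class. By Lemma~\ref{lem:cross}(b), the difference $\Lambda_t(z,w)-\Lambda_t(z,w^*)$ is monotone in $z$. If $w^*$ represents $w$, this difference has the same value at $z_1$ and $z_2$, so it is constant. Thus
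\[
\Lambda_t(z,w)=\Lambda_t(z,w^*)+\Lambda_t(z_1,w)-\Lambda_t(z_1,w^*).
\]
Lemma~\ref{lem:short}(b) computes the values from $z_1$ and $z_2$, whose targets lie in one strip. Applied to the point-reflected set, it computes the values $\Lambda_t(z,w^*)$, one for each query. These have $O(W)$ sources $w^*$, and their targets lie in $O(1)$ strips. Over all runs, $T=O(n)$ and $Q=O(K^3Wn/\sigma)$. So $QW^8=O(n)$.

\paragraph{Evaluating \eqref{eq:new}}
For $p\in S_t$, let $b(p)=\max\{e(I):I\in V_{t-1},\ I^-<p\}$. The boxes in this maximum form an interval of $V_{t-1}$, found by two predecessor searches. Precompute the maxima of all intervals whose length is a power of two, in space $O(NK\log n)=O(n)$. Each $b(p)$ then takes two lookups.

For each $t$ and each integer $r\ge0$, form a weighted point set $P_{t,r}$, omitting empty sets. It contains
\begin{itemize}
\item every $p\in S_t$ with $\lfloor b(p)/W\rfloor\in\{r-1,r\}$, with weight $1$;
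\item for every $I\in V_{t-1}$ with $\lfloor e(I)/W\rfloor\in\{r-1,r\}$, a \emph{source} of weight $e(I)-(r-1)W$ at $I^-+(\theta_I,1-\theta_I)$, where $\theta_I\in(0,1)$ increases along $V_{t-1}$.
\end{itemize}
These sets have total size $O(n)$. The sources form an antichain, so every chain weighs at most $3W$. The source of $I$ is less than $p$ exactly when $I^-<p$. No point of $S_t$ is less than a source, because $\phi(I^-)\le\tau_{t-1}$.

Let $\lfloor b(p)/W\rfloor=r$. Since $\phi'(p)>b(p)$, a box $I$ attaining \eqref{eq:new} has $b(p)-W<e(I)\le b(p)$. Every point $q$ of the corresponding chain has $e(I)\le b(q)\le b(p)$. So this source and this chain lie in $P_{t,r}$. Together they weigh $\phi'(p)-(r-1)W>W$, which is more than any chain without a source. Hence the heaviest chain ending at $p$ in $P_{t,r}$ has exactly this weight. Lemma~\ref{lem:short}(a) computes it for all $p$ in linear space. This proves Lemma~\ref{lem:step} and Theorem~\ref{thm:lis}. \qed

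\subsection{Proof of Corollary~\ref{cor}}
For the first part, use the reduction of Hunt and Szymanski \cite{HS77}. List the matching pairs $(i,j)$ by increasing $i$, and by decreasing $j$ for equal $i$. Common subsequences correspond to strictly increasing subsequences of the values $j$, so Theorem~\ref{thm:lis} applies.

For the second part, we use the following facts from \cite{Tis}; see also \cite{CHS23}. A sequence of distinct values in $[N]$ has a sub-permutation matrix $P$ such that $(j-i)^+-P^\Sigma(i,j)$ is the LIS length of its values in $(i,j]$. A value absent from the sequence contributes a diagonal nonzero, and concatenation of sequences corresponds to $\boxdot$. Split the sequence into $K$ parts, replace values by ranks in each part, and recurse. Then insert the absent values and multiply the $K$ matrices by Theorem~\ref{thm:sub}. There are $O(1)$ levels, each using $n\poly(K)$ space. Applying this to the inverse permutation of the input gives the answers for all segments.

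For the third part, cut the alignment grid into square blocks of side $n^{1-\delta}$. One machine computes the seaweed permutation of each block \cite{Tis}, in total space $O(n^{1+\delta})$. The seaweed permutation of the whole grid encodes the semi-local LCS. By the composition rule of \cite{Tis}, it is the $\boxdot$-product of $O(n^\delta)$ permutation matrices of size $2n$, one for each antidiagonal of blocks. Each factor is a direct sum of the permutations of those blocks and identity matrices. Theorem~\ref{thm:main}, with smaller constants for the local space exponent and for $\eta$, completes the proof. \qed

\section{Discussion}
Theorem~\ref{thm:lis} is optimal in both rounds and total space, up to constant factors. In particular, it rules out the $\Omega(\log n)$ lower bound for exact LIS anticipated in \cite{Koo24}. The constant number of rounds is large, since we nest several loops and recursions whose lengths grow as $\gamma$ shrinks. We have not tried to optimize it.

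For the full product of many matrices, and for semi-local LIS, we do not achieve near-linear total space. The algorithm solves $K+1$ distance problems on the same input, each with a $\poly(K)$ overhead. The reduction that pays for this overhead in Theorem~\ref{thm:lis} is tailored to a single source. Whether Theorem~\ref{thm:main} holds with $\tilde O(n)$ total space remains open.

\begin{thebibliography}{RHM+23}
\small
\bibitem[CHS23]{CHS23} N. Cao, S.-E. Huang, and H.-H. Su. Nearly optimal parallel algorithms for longest increasing subsequence. In \emph{SPAA}, 2023.
\bibitem[CZ24]{CZ24} Y.-J. Chang and D. W. Zheng. Fully scalable massively parallel algorithms for embedded planar graphs. In \emph{SODA}, 2024. arXiv:2304.07441.
\bibitem[Fre75]{Fre75} M. L. Fredman. On computing the length of longest increasing subsequences. \emph{Discrete Mathematics} 11, 1975.
\bibitem[Gab85]{Gab85} H. N. Gabow. Scaling algorithms for network problems. \emph{J. Comput. Syst. Sci.} 31, 1985.
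\bibitem[GGK25]{GGK25} P. Gawrychowski, E. Gorbachev, and T. Kociumaka. Core-sparse Monge matrix multiplication: improved algorithm and applications. In \emph{ESA}, 2025. arXiv:2408.04613.
\bibitem[Goo99]{Goo99} M. T. Goodrich. Communication-efficient parallel sorting. \emph{SIAM J. Comput.} 29, 1999.
\bibitem[GSZ11]{GSZ11} M. T. Goodrich, N. Sitchinava, and Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.
\bibitem[HS77]{HS77} J. W. Hunt and T. G. Szymanski. A fast algorithm for computing longest common subsequences. \emph{Commun. ACM} 20, 1977.
\bibitem[HT23]{HT23} J. Holm and J. T\v{e}tek. Massively parallel computation on embedded planar graphs. In \emph{SODA}, 2023. arXiv:2204.09035.
\bibitem[IMS17]{IMS17} S. Im, B. Moseley, and X. Sun. Efficient massively parallel methods for dynamic programming. In \emph{STOC}, 2017.
\bibitem[Kam75]{Kam75} T. Kameda. On the vector representation of the reachability in planar directed graphs. \emph{Inf. Process. Lett.} 3, 1975.
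\bibitem[Koo24]{Koo24} J. Koo. An optimal MPC algorithm for subunit-Monge matrix multiplication, with applications to LIS. In \emph{SPAA}, 2024. arXiv:2404.13486.
\bibitem[KS97]{KS97} P. N. Klein and S. Subramanian. A randomized parallel algorithm for single-source shortest paths. \emph{J. Algorithms} 25, 1997.
\bibitem[KSV10]{KSV10} H. Karloff, S. Suri, and S. Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.
\bibitem[KT10]{KT10} P. Krusche and A. Tiskin. New algorithms for efficient parallel string comparison. In \emph{SPAA}, 2010.
\bibitem[RHM+23]{RHMGZ23} V. Rozho\v{n}, B. Haeupler, A. Martinsson, C. Grunau, and G. Zuzic. Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances. In \emph{STOC}, 2023. arXiv:2210.16351.
\bibitem[SS13]{SS13} M. Saks and C. Seshadhri. Space efficient streaming algorithms for the distance to monotonicity and asymmetric edit distance. In \emph{SODA}, 2013.
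\bibitem[Tis13]{Tis} A. Tiskin. Semi-local string comparison: algorithmic techniques and applications. arXiv:0707.3619, 2013 version.
\end{thebibliography}
\end{document}
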